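\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]
{\par\addvspace{0.3cm}\noindent #1. }{\hfill$\Box$\par\addvspace{0.25cm}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\bt}{{\bar\tau}}

\begin{document}
\title{Determinants of Toeplitz + Hankel matrices with jump discontinuities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T_n(a)+H_n(b)$ be the Toeplitz plus Hankel matrix generated by two functions
with finitely many jumps. No relation between $a$ and $b$ is assumed. We prove a
formula of Fisher--Hartwig type, $\det(T_n(a)+H_n(b))=G^nn^\Omega(E+o(1))$, whenever
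the local symbols are nondegenerate and have winding number zero. The exponent
$\Omega$ is explicit, and $E\ne0$ if and only if the matrices form a stable sequence.
As an application we evaluate $E$ in closed form for $b=a$ and every configuration of
jumps. This settles the case of jumps at complex conjugate points, which was left open
by Basor and Ehrhardt in 2001.
\end{abstract}

\section{Introduction}

The subject of this paper is the behavior, as $n\to\infty$, of the determinants of
\[
T_n(a)+H_n(b)=(a_{j-k}+b_{j+k+1})_{j,k=0}^{n-1},
\]
where $a_k$ and $b_k$ are the Fourier coefficients of two functions on the unit circle
$\T$. The corresponding infinite matrices $T(a)$ and $H(b)$ act on
$\ell^2=\ell^2(\mathbb Z_+)$. When convenient, finite matrices are extended by zero to
operators on $\ell^2$. A sequence of matrices or operators is called {\em stable} if its
members are invertible for large $n$ and their inverses are uniformly bounded.

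Fix a finite set $\Lambda\subset\T$ that contains $\pm1$ and is invariant under complex
conjugation, and let $\Lambda_+$ be its part in the open upper half-plane. Put
$t_\beta(e^{i\theta})=e^{i\beta(\theta-\pi)}$ for $0<\theta<2\pi$. The Fourier
coefficients of $t_\beta$ are $\sin(\pi\beta)/(\pi(\beta-k))$. Throughout,
\begin{equation}\label{a}
a(t)=e^{\lambda(t)}\prod_{\tau\in\Lambda}t_{\beta_\tau}(t/\tau),\qquad
\lambda\in C^\infty(\T),\quad |\Re\beta_\tau|<\tfrac12 .
\end{equation}
Some of the $\beta_\tau$ may be zero. The function $b$ is piecewise $C^\infty$: on each
arc of $\T\setminus\Lambda$ it is smooth up to the endpoints. We write
$\lambda_\pm(t)=\sum_{k\ge1}\lambda_{\pm k}t^{\pm k}$, denote the Barnes function by $G$,
and use principal branches of powers.

Without the Hankel term the answer is classical. The determinant formula below is due
to Basor \cite{Ba1} and B\"ottcher \cite{Bo}. For both assertions see \cite{BS}.

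\begin{theorem}\label{tT}
The sequence $T_n(a)$ is stable, and $T_n(a)^{-1}\to T(a)^{-1}$ strongly. Moreover,
$\det T_n(a)\sim e^{n\lambda_0}n^{-\sum\beta_\tau^2}E_T$, where
\[
E_T=e^{\sum_{k\ge1}k\lambda_k\lambda_{-k}}
\prod_{\tau}e^{\beta_\tau(\lambda_+(\tau)-\lambda_-(\tau))}G(1+\beta_\tau)G(1-\beta_\tau)
\prod_{\tau\ne\sigma}(1-\tau/\sigma)^{\beta_\tau\beta_\sigma}.
\]
\end{theorem}

With the Hankel term, formulas of this kind have required special relations between the
symbols. Basor and Ehrhardt \cite{BE1} treated $b=a$, provided that $a$ does not jump at
both points of a nonreal pair $\tau,\bt$. That configuration was left open, apart from
examples. Even symbols were treated in \cite{BE2} and, with zeros and poles allowed, by
Deift, Its and Krasovsky \cite{DIK}. In \cite{BE4} a smooth non-even factor is admitted,
but the singular part remains even. For $a=1$ and $\|H(b)\|<1$, Fedele and Gebert
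\cite{FG} found the leading term of the logarithm of the determinant. Gharakhloo and Its
\cite{GI} developed a Riemann--Hilbert approach for certain pairs of analytic symbols, and
they list the extension to singular symbols as an open problem. For block Toeplitz
determinants with jumps see \cite{BEV}.

To state our result we need some local data. Let $a^\circ_\tau$ be the value at $\tau$ of
$a(t)/t_{\beta_\tau}(t/\tau)$, and put
\[
\kappa_\tau=\frac{b(\tau-0)-b(\tau+0)}{2i\,a^\circ_\tau}.
\]
We assume that there are numbers $\nu_\tau$ such that
\begin{itemize}
\item[(i)] for $\tau=\pm1$,
\[
\cos\pi\nu_\tau=-\tau\kappa_\tau,\qquad |\Re\nu_\tau|+|\Re\beta_\tau|<1;
\]
\item[(ii)] for $\tau\in\Lambda_+$,
\[
\cos\pi\nu_\tau=\cos\pi(\beta_\tau-\beta_\bt)-2\kappa_\tau\kappa_\bt,\qquad
|\Re\nu_\tau|+|\Re(\beta_\tau+\beta_\bt)|<1.
\]
\end{itemize}
These numbers are unique up to sign. By Lemma \ref{lD}, conditions (i) and (ii) say exactly
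that the local symbols (\ref{Delta}) have no zeros and have winding number zero. Define
\begin{equation}\label{om}
\omega=\sum_{\tau=\pm1}\Big(\frac18-\frac{\nu_\tau^2}{2}\Big)
+\sum_{\tau\in\Lambda_+}\frac{(\beta_\tau-\beta_\bt)^2-\nu_\tau^2}{4}.
\end{equation}
Our main theorem reads as follows.

\begin{theorem}\label{tM}
Let $a$ be given by {\rm(\ref{a})}, let $b$ be piecewise $C^\infty$, and assume {\rm(i)} and
{\rm(ii)}. Then there is a constant $F$ such that
\[
\det\big(T_n(a)+H_n(b)\big)=e^{n\lambda_0}\,n^{\omega-\sum\beta_\tau^2}\,\big(E_TF+o(1)\big),
\qquad n\to\infty .
\]
One has $F\ne0$ if and only if the sequence $T_n(a)+H_n(b)$ is stable.
\end{theorem}

Stability holds, for instance, if zero is not in the closure of the numerical range of
$T(a)+H(b)$. For $b=a$ we compute $F$ in Theorem \ref{tA}, and it is never zero. A pair of
conjugate jumps then contributes, beyond what each jump contributes alone, a factor
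containing
\[
\Big(\frac n2\Big)^{-\beta_\tau\beta_\bt}
\frac{G(1-\beta_\tau-\beta_\bt)}{G(1-\beta_\tau)G(1-\beta_\bt)} .
\]
Symbols with zeros or poles, and the boundary cases of (i) and (ii), are not considered.

The approach has a parallel in the invertibility theory of Basor and Ehrhardt \cite{BE3} for
$T(\phi)+H(\phi)$, whose asymmetric factorization we use in Lemma \ref{lS}. They write down a formal inverse and remove the flip by a change of
variables that identifies conjugate points. The formal inverse becomes a Cauchy singular
integral operator on an interval, with a weight that is a product of powers when $\phi$ has
jumps. For our finite matrices, an explicit inversion turns the Hankel term into
Cauchy matrices with power weights, whose exponents lie in the $A_2$-range
$|\Re\beta|<\frac12$. After a change of variables only $\tau$ and $\bt$ interact. For $b=a$
the matrix is the even part of a matrix without flip, and the local models of the latter are
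Cauchy matrices.

Three further tools are borrowed. These are Silbermann's ideals of sequences (see
\cite{BS}), Basor's localization of determinants \cite{Ba2}, and the passage from Hankel
matrices to convolutions on a logarithmic scale, as in Widom \cite{Wi}.

\section{Proof of Theorem \ref{tM}}

We begin with some auxiliary results. The trace norm is denoted by $\|\cdot\|_1$. We often
use the following fact: if $K_n\to K$ in trace norm, and $A_n\to A$ and $B_n^*\to B^*$
strongly, then $A_nK_nB_n\to AKB$ in trace norm.

Let $(Z_{j,n})_n$ be finitely many sequences of unitary operators on a Hilbert space, with
$Z_{i,n}^*Z_{j,n}\to0$ weakly for $i\ne j$. Let $\cF$ be the Banach algebra of bounded
sequences $(A_n)$ such that, for each $j$, the operators $Z_{j,n}^*A_nZ_{j,n}$ and their
adjoints converge strongly. Let $\cI$ consist of the sequences of trace class operators
\begin{equation}\label{I}
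K_n=\sum_jZ_{j,n}K^{(j)}Z_{j,n}^*+C_n,\qquad \|K^{(j)}\|_1<\infty,\quad \|C_n\|_1\to0 .
\end{equation}
We write $A_n\equiv B_n$ if $(A_n-B_n)\in\cI$.

\begin{lemma}\label{lI}
The set $\cI$ is an ideal of $\cF$ and is complete in the norm $\sup_n\|K_n\|_1$. For
$(K_n)\in\cI$, both $\tr K_n$ and $\det(I+K_n)$ converge. The second limit is nonzero if and
only if $I+K_n$ is stable.
\end{lemma}
\begin{proof}
The ideal property follows from the fact just recalled. The operator $K^{(j)}$ is the weak
limit of $Z_{j,n}^*K_nZ_{j,n}$, so $\|K^{(j)}\|_1\le\sup\|K_n\|_1$. This gives completeness.
Convergence of the traces is clear.

For $i\ne j$ we have $\|K^{(i)}Z_{i,n}^*Z_{j,n}K^{(j)}\|_1\to0$. Thus $I+K_n$ differs from
$\prod_jZ_{j,n}(I+K^{(j)})Z_{j,n}^*$ by $o(1)$ in trace norm, and
$\det(I+K_n)\to\prod_j\det(I+K^{(j)})$. If all $I+K^{(j)}$ are invertible, then $I+K_n$ is
stable. If $(I+K^{(j)})x=0$ with $x\neq0$, then $(I+K_n)Z_{j,n}x\to0$, so it is not.
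\end{proof}

In this section the Hilbert space is a finite sum of copies of $L^2(\R)$. The two sequences
of unitaries are the identity and the translation $Z_n$ by $\log n$. Let $\chi_n$ be
multiplication by the indicator of $[0,\log n]$. Let $C(m)$ be the convolution operator with
matrix-valued Fourier multiplier $m$. Both belong to $\cF$.

\begin{lemma}\label{lW}
Let $1+m=e^{g_1}\cdots e^{g_r}$ with matrix functions $g_i$ of Schwartz class, and put
$w=\frac1{2\pi}\sum_i\int_\R\tr g_i(\xi)\,d\xi$. If $B_n\equiv I+\chi_nC(m)$, then
$n^{-w}\det B_n$ converges. The limit is nonzero if and only if $B_n$ is stable.
\end{lemma}
\begin{proof}
Let $\chi$ be the indicator of $(0,\infty)$ and let $g$ be of Schwartz class. The commutator
$K=[\chi,C(g)]$ consists of two Hankel integral operators with Schwartz kernels, so it is of
trace class. Since $\chi_n=\chi-Z_n\chi Z_n^*$, we get
\begin{equation}\label{comm}
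[\chi_n,C(g)]=K-Z_nKZ_n^*\equiv0 .
\end{equation}
Hence $\chi_nC(g)\chi_nC(h)\equiv\chi_nC(gh)$. The sequence $(\chi_nC(g))^k-\chi_nC(g^k)$
belongs to $\cI$ and has norm at most $2k^2\|g\|_\infty^{k-1}\|K\|_1$. Summing the
exponential series gives $\exp(\chi_nC(g))\equiv I+\chi_nC(e^g-1)$. Therefore
\[
B_n\exp(-\chi_nC(g_r))\cdots\exp(-\chi_nC(g_1))\equiv I .
\]
The operator $\chi_nC(g)$ is of trace class, with trace $\frac{\log n}{2\pi}\int\tr g$.
Now apply Lemma \ref{lI}.
\end{proof}

Next we invert a pure jump on the range of the Hankel term. For $|\Re\beta|<\frac12$ put
$\gamma_\beta(k)=\Gamma(k+1+\beta)/k!$. These numbers are nonzero, and
\begin{equation}\label{gam}
\gamma_\beta(k)=(k+1)^\beta\Big(1+O\Big(\frac1{k+1}\Big)\Big),\qquad
\gamma_\beta(k)=\Big(1+\frac\beta k\Big)\gamma_\beta(k-1).
\end{equation}
Define functions in $L^2(0,\infty)$ by
\[
u_k^\beta(s)=\gamma_\beta(k)\,s^\beta e^{-(k+1/2+\beta)s},\qquad
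v_k^\beta(s)=\gamma_\beta(k)^{-1}s^{-\beta}e^{-(k+1/2)s}.
\]
For $0\le k<n$ define the weights
\[
p_n^\beta(k)=n^\beta\gamma_{-\beta}(n-1-k),\qquad q_n^\beta(k)=n^{-\beta}\gamma_\beta(n+k),
\]
and let both be zero for $k\ge n$. Introduce $U_n^\beta:L^2(0,\infty)\to\ell^2$ and
$V_n^\beta:\ell^2\to L^2(0,\infty)$ by
\[
(U_n^\beta h)_k=p_n^\beta(k)\int_0^\infty u_k^\beta h\,ds,\qquad
V_n^\beta x=\sum_kq_n^\beta(k)x_kv_k^\beta .
\]
Let $S$ be the forward shift on $\ell^2$, and let
$\mathbf H_n=((j+k+1)^{-1})_{j,k=0}^{n-1}$.

\begin{proposition}\label{pU}
Let $|\Re\beta|<\frac12$. Then
\begin{itemize}
\item[\rm(a)] $T_n(t_\beta)U_n^\beta V_n^\beta=\mathbf H_n$;
\item[\rm(b)] $(U_n^\beta)^*$, $V_n^\beta$ and $(V_n^\beta)^*$ are uniformly bounded and
converge strongly;
\item[\rm(c)] $(I-S)U_n^\beta$ and $V_n^\beta(I-S)$ converge in trace norm.
\end{itemize}
\end{proposition}
\begin{proof}
We omit the superscripts. (a) The $(j,k)$ entry of $U_nV_n$ is
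\[
\frac{\gamma_\beta(j)\gamma_{-\beta}(n-1-j)\,\gamma_\beta(n+k)}
{\gamma_\beta(k)\,(j+k+1+\beta)} .
\]
The case $\beta=0$ is clear. For $\beta\ne0$, expansion in partial fractions gives
\[
\frac1{x+k+1}\prod_{j=0}^{n-1}\frac{x-j}{x-j-\beta}
=\frac{\gamma_\beta(k)}{\gamma_\beta(n+k)(x+k+1)}
-\frac{\sin\pi\beta}{\pi}\sum_{j=0}^{n-1}
\frac{\gamma_\beta(j)\gamma_{-\beta}(n-1-j)}{(j+k+1+\beta)(\beta-x+j)} .
\]
The left side vanishes at $x=0,\dots,n-1$. This is the assertion.

(b) Put $\delta=\Re\beta$. The Gram matrix of the $u_k$ has entries bounded by a constant
times
\[
(j+1)^\delta(k+1)^\delta(j+k+2)^{-1-2\delta}.
\]
Since $\delta>-\frac12$, it is bounded on $\ell^2$ by Schur's test with the weights
$(k+1)^{-1/2}$. The same holds for the $v_k$, with $-\delta$ in place of $\delta$.

The weights $q_n(k)$ are uniformly bounded and tend to $1$ for fixed $k$. This proves the
claims for $V_n$ and $V_n^*$. Also $p_n(k)\to1$ and $|p_n(k)|\le C(1-k/n)^{-\delta}$. So the
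rows of $U_n$ with $k\le n/2$ form a uniformly bounded operator. Since
$\|u_k\|^2\le C/(k+1)$ and $2\delta<1$, the remaining rows have bounded Hilbert--Schmidt
norm. Finally, $U_n^*$ converges on each unit vector.

(c) From $u_k-u_{k-1}=((1+\beta/k)e^{-s}-1)u_{k-1}$ we get $\|u_k-u_{k-1}\|\le Ck^{-3/2}$.
By (\ref{gam}), $|p_n(k)-p_n(k-1)|\le|p_n(k)|/(n-k)\cdot|\beta|$ for $1\le k<n$. Thus the
$k$th row of $(I-S)U_n$ has norm at most
\[
C(k+1)^{-3/2}\quad(k\le n/2),\qquad
Cn^{\delta-1/2}(n-k+1)^{-1-\delta}\quad(n/2<k\le n).
\]
Later rows vanish. The second group of bounds has sum
$O(n^{\max(\delta,0)-1/2}\log n)=o(1)$. Each fixed row converges, and the trace norm is at
most the sum of the norms of the rows. So dominated convergence applies.

The columns of $V_n(I-S)$ are estimated in the same way. The $k$th column has norm
$O((k+1)^{-3/2})$ for $k<n-1$, and the last nonzero column has norm $O(n^{-1/2})$.
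\end{proof}

From now on we identify $L^2(0,\infty)$ with $L^2(\R)$ by the unitary map
$h\mapsto e^{-x/2}h(e^{-x})$. The dilation $(Z_yh)(s)=y^{1/2}h(ys)$ then becomes translation
by $\log y$, in agreement with the notation $Z_n$. For $\zeta\in\T$ let
$\Theta_\zeta=\operatorname{diag}(\zeta^{-k})_{k\ge0}$, so that
$\Theta_\zeta S=\zeta^{-1}S\Theta_\zeta$.

\begin{proposition}\label{pV}
Let $|\Re\alpha|,|\Re\beta|<\frac12$. If $\zeta\ne1$, then $V_n^\alpha\Theta_\zeta U_n^\beta$
converges in trace norm. Moreover,
\[
V_n^\alpha U_n^\beta\equiv\chi_nC(m_{\alpha,\beta}),\qquad
m_{\alpha,\beta}(\xi)=\Gamma(\tfrac12-\alpha+i\xi)\,\Gamma(\tfrac12+\beta-i\xi).
\]
\end{proposition}
\begin{proof}
The first assertion follows from Proposition \ref{pU}(b),(c) and the identity
\[
(1-\zeta^{-1})\Theta_\zeta=\Theta_\zeta(I-S)-\zeta^{-1}(I-S)\Theta_\zeta .
\]

For the second, write $f\otimes g$ for the operator $h\mapsto(\int gh)f$. Take
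$f(s)=s^{-\alpha}e^{-s}$ and $g(s)=s^\beta e^{-s}$, and put $B(y)=Z_yf\otimes Z_yg$. In trace
norm, $B(y)$ is bounded and is a Lipschitz function of $\log y$. By (\ref{gam}),
\begin{equation}\label{vu}
v_k^\alpha\otimes u_k^\beta=\frac{B(k+1)}{k+1}+O\big((k+1)^{-2}\big)
\end{equation}
in trace norm. We have $V_n^\alpha U_n^\beta=\sum_{k<n}w_n(k)\,v_k^\alpha\otimes u_k^\beta$
with $w_n=q_n^\alpha p_n^\beta$. By (\ref{vu}), the difference
\[
\sum_{k<n}v_k^\alpha\otimes u_k^\beta-\int_1^nB(y)\frac{dy}y
\]
converges in trace norm. Further, (\ref{gam}) shows that
\[
|w_n(k)-1|\le C\,\frac{k+1}n\Big(1-\frac kn\Big)^{-1/2},\qquad
w_n(\lfloor ny\rfloor)\to w(y):=\frac{(1+y)^\alpha}{(1-y)^{\beta}}\quad(0<y<1).
\]
So the error terms of (\ref{vu}) contribute $O(n^{-1}\log n)$ to
$\sum_{k<n}(w_n(k)-1)v_k^\alpha\otimes u_k^\beta$. The main terms contribute $Z_nR_nZ_n^*$,
where
\[
R_n=\sum_{k<n}\frac{w_n(k)-1}{k+1}\,B\Big(\frac{k+1}n\Big)\longrightarrow
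\int_0^1(w(y)-1)B(y)\frac{dy}y
\]
in trace norm, by dominated convergence. Hence
$V_n^\alpha U_n^\beta\equiv\int_1^nB(y)\,dy/y$.

On $\R$ the functions $f$ and $g$ are of Schwartz class. Their Fourier transforms are
$\hat f(\xi)=\Gamma(\frac12-\alpha+i\xi)$ and $\hat g(\xi)=\Gamma(\frac12+\beta+i\xi)$. The last
integral equals $C(\hat f)\chi_nC(\hat g(-\,\cdot))$, and (\ref{comm}) completes the proof.
\end{proof}

The local symbols are the following functions of $\xi\in\R$:
\begin{equation}\label{Delta}
\begin{aligned}
\Delta_\tau(\xi)&=1-\frac{\tau\kappa_\tau}{\cos\pi(\beta_\tau-i\xi)},&&\tau=\pm1,\\
\Delta_\tau(\xi)&=1-\frac{\kappa_\tau\kappa_\bt}
{\cos\pi(\beta_\tau-i\xi)\cos\pi(\beta_\bt-i\xi)},&&\tau\in\Lambda_+ .
\end{aligned}
\end{equation}

\begin{lemma}\label{lD}
Conditions {\rm(i)} and {\rm(ii)} hold if and only if every $\Delta_\tau$ has no zeros and has
winding number zero. In this case $\Delta_\tau$ has a logarithm of Schwartz class, and
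$\frac1{2\pi}\sum_\tau\int_\R\log\Delta_\tau\,d\xi=\omega$.
\end{lemma}
\begin{proof}
Let $\nu$ solve the equation in (i) or (ii), with $0\le\Re\nu\le1$. Then
\[
\Delta_\tau(\xi)=D(z_0-id\xi),\qquad D(z)=\frac{\cos\pi z+\cos\pi\nu}{\cos\pi z+\cos\pi\mu}.
\]
Here $(z_0,\mu,d)=(\beta_\tau,\frac12,1)$ for $\tau=\pm1$, and
$(z_0,\mu,d)=(\beta_\tau+\beta_\bt,\beta_\tau-\beta_\bt,2)$ for $\tau\in\Lambda_+$.

In both cases $|\Re z_0|+|\Re\mu|<1$, so $D$ has no poles in the strip
$|\Re z|\le|\Re z_0|$. It is even and tends to $1$ exponentially at both ends of the strip. By
the argument principle, $\Delta_\tau$ is zero-free with winding number zero if and only if $D$
has no zeros in the strip. This means that $\Re\nu+|\Re z_0|<1$.

In that case $\log D$ is analytic in the strip and decays exponentially at both ends. We may
move the line of integration to $\Re z=0$ and obtain
\[
\frac1{2\pi}\int_\R\log\Delta_\tau\,d\xi
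=\frac1{2\pi d}\int_\R\log\frac{\cosh\pi x+\cos\pi\nu}{\cosh\pi x+\cos\pi\mu}\,dx
=\frac{\mu^2-\nu^2}{2d}.
\]
The last equality follows by differentiating in $\nu$ and using
$\int_\R(\cosh\pi x+\cos\pi\nu)^{-1}dx=2\nu/\sin\pi\nu$. Summation over $\tau$ gives
(\ref{om}).
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{tM}]
By Theorem \ref{tT} it suffices to study $A_n=I+T_n(a)^{-1}H_n(b)$, which we regard as an
operator on $\ell^2$. Integration by parts gives
\[
b_k=\sum_\tau\tau^{-k}\Big(-\frac{a_\tau^\circ\kappa_\tau}{\pi k}+\frac{d_\tau}{k^2}\Big)
+O(k^{-3}),\qquad k\to+\infty,
\]
with constants $d_\tau$. The matrix $((j+k+1)^{-2})$ is positive and has finite trace. A
Hankel matrix whose $k$th antidiagonal has entries $O(k^{-3})$ is also of trace class. So, up
to a sequence that converges in trace norm,
\begin{equation}\label{Hb}
H_n(b)\quad\text{equals}\quad
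-\sum_\tau\frac{a^\circ_\tau\kappa_\tau}{\pi\tau}\,\Theta_\tau\mathbf H_n\Theta_\tau .
\end{equation}

Fix $\tau$ and put $Y_n=U_n^{\beta_\tau}V_n^{\beta_\tau}$. We can write
\[
a(t)-a^\circ_\tau t_{\beta_\tau}(t/\tau)=f(t)(1-t/\tau),\qquad f\in L^\infty(\T).
\]
Let $P_n$ be the projection onto the first $n$ coordinates. Since
$T_n(t_\beta(\cdot/\tau))=\Theta_\tau T_n(t_\beta)\Theta_\tau^{-1}$, Proposition \ref{pU}(a)
yields
\[
T_n(a)\Theta_\tau Y_n-a_\tau^\circ\Theta_\tau\mathbf H_n=P_nT(f)\Theta_\tau(I-S)Y_n .
\]
The right side converges in trace norm by Proposition \ref{pU}(b),(c). Multiply by
$T_n(a)^{-1}$ and use (\ref{Hb}). We find that
\[
A_n=I+\mathbf U_n\mathbf V_n+K_n,
\]
where $K_n$ has finite rank and converges in trace norm. Here $\mathbf U_n$ is the row with
entries $\Theta_\tau U_n^{\beta_\tau}$, and $\mathbf V_n$ is the column with entries
$-\frac{\kappa_\tau}{\pi\tau}V_n^{\beta_\tau}\Theta_\tau$, $\tau\in\Lambda$.

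Next we interchange $\mathbf U_n$ and $\mathbf V_n$. Omitting the index $n$, we have
\begin{multline*}
\begin{pmatrix}I&0\\ \mathbf V&I\end{pmatrix}
\begin{pmatrix}I&\mathbf U\\0&I\end{pmatrix}
\begin{pmatrix}A&0\\0&I\end{pmatrix}
\begin{pmatrix}I&0\\-\mathbf V&I\end{pmatrix}
\begin{pmatrix}I&-\mathbf U\\0&I\end{pmatrix}\\
=\begin{pmatrix}I+K&-K\mathbf U\\ \mathbf VK&I+\mathbf{VU}-\mathbf VK\mathbf U\end{pmatrix}.
\end{multline*}
Call the right side $B_n$. The triangular factors have determinant one, and they and their
inverses are uniformly bounded. So $\det B_n=\det A_n$, and $B_n$ is stable if and only if
$A_n$ is. All terms containing $K$ converge in trace norm by Proposition \ref{pU}(b).

Identify $\ell^2$ with one more copy of $L^2(\R)$. Proposition \ref{pV} now shows that
$B_n\equiv I+\chi_nC(m)$, where the only nonzero entries of $m$ are
\[
m_{\tau\bt}=-\frac{\kappa_\tau}{\pi\tau}\,m_{\beta_\tau,\beta_\bt},\qquad\tau\in\Lambda .
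\]
By the reflection formula for the Gamma function, $1+m$ is the direct sum of the scalars $1$,
$\Delta_1$, $\Delta_{-1}$ and of the blocks
\[
\begin{pmatrix}1&m_{\tau\bt}\\m_{\bt\tau}&1\end{pmatrix}
=\begin{pmatrix}1&0\\m_{\bt\tau}&1\end{pmatrix}
\begin{pmatrix}1&0\\0&\Delta_\tau\end{pmatrix}
\begin{pmatrix}1&m_{\tau\bt}\\0&1\end{pmatrix},\qquad\tau\in\Lambda_+ .
\]
The triangular factors are exponentials of Schwartz functions with trace zero. Lemmas
\ref{lW} and \ref{lD} therefore show that $n^{-\omega}\det A_n$ has a limit $F$, and that
$F\ne0$ exactly when $A_n$ is stable.
\end{proof}

\section{Application to the case of equal symbols}

We now take $b=a$ and write $M_n(a)=T_n(a)+H_n(a)$. Then $\kappa_\tau=\sin\pi\beta_\tau$. We may
choose $\nu_\tau=\frac12+\tau\beta_\tau$ for $\tau=\pm1$, and $\nu_\tau=\beta_\tau+\beta_\bt$ for
$\tau\in\Lambda_+$. For these choices, (i) and (ii) become
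\begin{equation}\label{range}
\Re\beta_1<\tfrac14,\qquad\Re\beta_{-1}>-\tfrac14,\qquad
|\Re(\beta_\tau+\beta_\bt)|<\tfrac12\quad(\tau\in\Lambda_+).
\end{equation}
Within the class (\ref{a}), these are the conditions that \cite[Theorem 3.2]{BE3} derives from
the $A_2$-condition for the invertibility of $M(a)=T(a)+H(a)$.

To find the constant we unfold the matrix. On $\ell^2(\mathbb Z)$ let $L(f)=(f_{j-k})$. Let $P$,
$Q$ and $\Pi_n$ be the projections onto the indices $k\ge0$, $k<0$ and $-n\le k<n$. Let
$(Jx)_k=x_{-1-k}$ and $\tilde f(t)=f(1/t)$. Put
\[
X_n(f,g)=I+\Pi_n\big(PL(f-1)+QL(g-1)\big)\Pi_n .
\]
For an operator commuting with $J$, write $\det_+$ for the determinant of its restriction to
$\ker(I-J)$. The operator $X_n(f,\tilde f)$ commutes with $J$, and
\begin{equation}\label{fold}
\det M_n(f)={\det}_+X_n(f,\tilde f).
\end{equation}
Two lemmas are needed, one for smooth symbols and one for pure jumps. In each, the assertion
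about $M_n$ is known from \cite{BE1}, and we include a short proof.

\begin{lemma}\label{lS}
Let $g,h\in C^\infty(\T)$ have small sup norm. Then
\begin{align*}
e^{-ng_0}\det T_n(e^g)&\to\exp\sum_{k\ge1}kg_kg_{-k},\\
\frac{\det M_n(e^g)}{\det T_n(e^g)}&\to
\exp\Big(\sum_{k\ge0}g_{2k+1}-\frac12\sum_{k\ge1}kg_k^2\Big),\\
\frac{\det X_n(e^g,e^h)}{\det T_n(e^g)\det T_n(e^h)}&\to\exp\Big(-\sum_{k\ge1}kg_kh_{-k}\Big).
\end{align*}
The same limits hold if $g,h$ on the left are replaced by functions that depend on $n$ and
converge to $g,h$ in $C^\infty$.
\end{lemma}
\begin{proof}
The first limit is the strong Szeg\H o theorem. It is uniform on bounded subsets of $C^\infty$
by the Borodin--Okounkov formula \cite{BS}. In the other two cases the Hankel blocks converge in
trace norm and the inverses of the Toeplitz blocks converge strongly. So the limits are operator
determinants. We evaluate them by the following form of Pincus' formula (see \cite{Eh}): if
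$[A,B]$ and $K$ are of trace class, then
\[
\det(e^{-A}e^{-B}e^{A+B+K})=\exp\big(\tfrac12\tr[A,B]+\tr K\big).
\]

The second limit is $\det(T(e^g)^{-1}M(e^g))$. Triangular factors cancel, so we may replace $g$
by $g_+=\sum_{k\ge1}g_kt^k$. The asymmetric factorization
$e^{g_+}=e^{-\tilde g_+}e^{g_++\tilde g_+}$ gives
$M(e^{g_+})=e^{-T(\tilde g_+)}e^{M(g_++\tilde g_+)}$, since $M$ is multiplicative on even
functions. Take $A=T(g_+)$, $B=T(\tilde g_+)$ and $K=H(g_+)$. Then $\tr[A,B]=-\sum kg_k^2$ and
$\tr K=\sum g_{2k+1}$.

The third limit is the determinant of
\[
\big(PL(e^g)P+QL(e^h)Q\big)^{-1}\big(PL(e^g)+QL(e^h)\big).
\]
In the same way we may replace $g$ by $g_+$, and $h$ by $h_-=\sum_{k\ge1}h_{-k}t^{-k}$. The
operator is then $e^{-A}e^{-B}e^{L(g_++h_-)}$, where
\[
A=PL(g_+)P+QL(h_-)Q,\qquad B=PL(h_-)P+QL(g_+)Q .
\]
Here $K$ is off-diagonal and has trace zero, and $\tr[A,B]=-2\sum kg_kh_{-k}$.
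\end{proof}

\begin{lemma}\label{lP}
For small $\alpha,\beta\in\mathbb C$ and $\tau=\pm1$,
\begin{align*}
\frac{\det X_n(t_\alpha,t_{-\beta})}{\det T_n(t_\alpha)\det T_n(t_{-\beta})}
&\sim\Big(\frac n2\Big)^{-\alpha\beta}\frac{G(1-\alpha-\beta)}{G(1-\alpha)G(1-\beta)},\\
\frac{\det M_n(t_\beta(\tau\,\cdot))}{\det T_n(t_\beta)}
&\sim n^{-(\beta^2+\tau\beta)/2}\,(2\pi)^{\beta/2}\,2^{3\beta^2/2}\,
\frac{G(1-\tau/2-\beta)}{G(1-\tau/2)} .
\end{align*}
\end{lemma}
\begin{proof}
We may assume that $\alpha,\beta\ne0$. Up to row factors, the nontrivial block of
$X_n(t_\alpha,t_{-\beta})$ is the Cauchy matrix $(1/(k-x_j))_{-n\le j,k<n}$. Here $x_j=j-\alpha$
for $j\ge0$ and $x_j=j+\beta$ for $j<0$. By Cauchy's formula the first quotient is
\[
R_n(\alpha,\beta)=\prod_{i,j=0}^{n-1}
\frac{(i+j+1)(i+j+1-\alpha-\beta)}{(i+j+1-\alpha)(i+j+1-\beta)} .
\]
Now $\prod_{i,j}(i+j+1+z)=G(2n+1+z)G(1+z)/G(n+1+z)^2$. By the asymptotics of the Barnes
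function,
\[
\frac{G(N+1)G(N+1-\alpha-\beta)}{G(N+1-\alpha)G(N+1-\beta)}\sim N^{\alpha\beta},
\]
locally uniformly in $\alpha,\beta$. This proves the first assertion.

The matrix $M_n(t_\beta(\tau\,\cdot))$ is similar to $T_n(t_\beta)+\tau H_n(t_\beta)$. Put
$x_j=j+\frac12-\beta$ and $y_k=k+\frac12$. The entries of the latter matrix are
$\sin(\pi\beta)/\pi$ times
\[
\frac{2x_j}{y_k^2-x_j^2}\quad(\tau=1),\qquad\frac{2y_k}{y_k^2-x_j^2}\quad(\tau=-1).
\]
So it is a Cauchy matrix in the squared variables. Denote the second quotient by $r_n^\tau$.
Cauchy's formula gives
\[
r_n^+r_n^-=R_n(\beta,\beta),\qquad
\frac{r_n^+}{r_n^-}=\prod_{j<n}\frac{x_j}{y_j}\sim\frac{\sqrt\pi\,n^{-\beta}}{\Gamma(\frac12-\beta)} .
\]
Use $G(z+1)=\Gamma(z)G(z)$ and the duplication formula
\[
\frac{G(1-2\beta)}{G(1-\beta)^2}
=2^{2\beta^2}(2\pi)^\beta\,\frac{G(\frac12-\beta)G(\frac32-\beta)}{G(\frac12)G(\frac32)} .
\]
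We obtain the square of the second assertion, locally uniformly in $\beta$. The sign is fixed by
$r_n^\tau=1$ at $\beta=0$.
\end{proof}

The explicit formula is as follows.

\begin{theorem}\label{tA}
Let $a$ be given by {\rm(\ref{a})}, and assume {\rm(\ref{range})}. Then
\[
\det\big(T_n(a)+H_n(a)\big)\sim e^{n\lambda_0}\,n^\Omega\,E_TF_1F_2,
\]
where
\begin{align*}
\Omega&=-\sum_{\tau\in\Lambda}\beta_\tau^2-\sum_{\tau=\pm1}\frac{\beta_\tau^2+\tau\beta_\tau}2
-\sum_{\tau\in\Lambda_+}\beta_\tau\beta_\bt,\\
F_1&=\exp\Big(\sum_{k\ge0}\lambda_{2k+1}-\frac12\sum_{k\ge1}k\lambda_k^2
+\sum_{\tau\in\Lambda}\beta_\tau\lambda_+(\bt)\Big)\\
&\qquad\times\prod_{\tau\ne\pm1}\frac{(1-\bt)^{\beta_\tau/2}}{(1+\bt)^{\beta_\tau/2}}
\prod_{\tau\sigma\ne1}(1-\bt\bar\sigma)^{\beta_\tau\beta_\sigma/2},\\
F_2&=\prod_{\tau=\pm1}(2\pi)^{\beta_\tau/2}\,2^{3\beta_\tau^2/2}\,
\frac{G(1-\tau/2-\beta_\tau)}{G(1-\tau/2)}
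\prod_{\tau\in\Lambda_+}2^{\beta_\tau\beta_\bt}
\frac{G(1-\beta_\tau-\beta_\bt)}{G(1-\beta_\tau)G(1-\beta_\bt)} .
\end{align*}
The last product in $F_1$ runs over ordered pairs $(\tau,\sigma)\in\Lambda^2$, including those
with $\tau=\sigma\ne\pm1$.
\end{theorem}
\begin{proof}
Formula (\ref{om}) gives the exponent $\Omega$, and clearly $F_1F_2\ne0$. It remains to show that
$F=F_1F_2$ in Theorem \ref{tM}.

{\em Step 1: reduction to small parameters.} Replace $\lambda$ by $z\lambda$ with
$z\in\mathbb C$. The admissible parameters $(z,(\beta_\tau))$ form a convex open set. On its
compact subsets $T_n(a)$ is uniformly stable, because $a$ depends continuously on the parameters
in $L^\infty$. All other norm and trace norm bounds of Section 2 are uniform there as well.

Hence the analytic functions $n^{-\omega}\det M_n(a)/\det T_n(a)$ are locally uniformly bounded
for large $n$. By Montel's theorem their limit $F$ is analytic. So is $F_1F_2$. We may therefore
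assume that $\|\lambda\|_\infty$ and all $|\beta_\tau|$ are as small as we please.

{\em Step 2: localization.} For $0<\rho\le1$ put
\[
\vartheta_\rho(t)=\log(1-\rho t)-\log(1-\rho/t),\qquad t_{\beta,\rho}=e^{\beta\vartheta_\rho}.
\]
Then $|\vartheta_\rho|\le\pi$, $\tilde\vartheta_\rho=-\vartheta_\rho$ and $t_{\beta,1}=t_\beta$. Let
$a_\rho$ be (\ref{a}) with each $t_\beta$ replaced by $t_{\beta,\rho}$, and put
\[
D_n(\rho)=\prod_{\tau=\pm1}\det M_n(t_{\beta_\tau,\rho}(\tau\,\cdot))
\prod_{\tau\in\Lambda_+}\det X_n(t_{\beta_\tau,\rho},t_{-\beta_\bt,\rho}).
\]
We claim that $Q_n(\rho)=e^{-n\lambda_0}\det M_n(a_\rho)/D_n(\rho)$ converges whenever
$\rho=\rho_n\to1$. Fix such a sequence. For sequences of numbers, write $x_n\asymp y_n$ if $x_n/y_n$
has a finite nonzero limit.

Apply Lemma \ref{lI} on $\ell^2(\mathbb Z)$ with $Z_{j,n}=L(t^{jn})$, $j=-1,0,1$. The algebra $\cF$
contains $P$ and $\Pi_n$. It also contains $L(f)$ for every bounded sequence of functions $f$ that
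converges almost everywhere. For $(K_n)\in\cI$ the traces $\tr JK_n$ converge, because the terms
with $j=\pm1$ in (\ref{I}) contribute $o(1)$.

Suppose that $A_n\equiv B_n$ are finite rank perturbations of $I$ in $\cF$, both within $\frac12$ of
$I$ in norm. The logarithmic series gives $\log A_n\equiv\log B_n$, so $\det A_n\asymp\det B_n$. If
both commute with $J$, then also $\det_+A_n\asymp\det_+B_n$, since
\begin{equation}\label{dplus}
{\det}_+A_n=\exp\big(\tfrac12\tr(I+J)\log A_n\big).
\end{equation}

If $f$ converges in $C^\infty$, then $[P,L(f)]$ converges in trace norm. As
$\Pi_n=Z_{-1,n}PZ_{-1,n}^*-Z_{1,n}PZ_{1,n}^*$, the operator $L(f)$ commutes modulo $\cI$ with $P$ and
$\Pi_n$. Consequently
\begin{equation}\label{mult}
X_n(ff',gg')\equiv X_n(f,g)X_n(f',g')
\end{equation}
whenever $f,g$ converge in $C^\infty$ and $f',g'$ converge boundedly almost everywhere.

Choose smooth even functions $\eta,\psi:\T\to[0,1]$ such that $\eta=1$ near $t=1$ and $\psi=1$ on the
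support of $\eta$. Choose them so that the functions $\psi_\tau(t)=\psi(t/\tau)$, $\tau\in\Lambda$, have
disjoint supports. Put
\[
g_\tau(t)=\beta_\tau(\eta\vartheta_\rho)(t/\tau),\qquad
I+Y_n^\tau=X_n(e^{g_\tau},e^{\tilde g_\bt}).
\]
Both $g_\tau$ and $\tilde g_\bt$ are supported where $\psi_\tau=1$, and $JY_n^\tau J=Y_n^\bt$. The
function $\log a_\rho-\sum g_\tau$ converges in $C^\infty$ and has mean $\lambda_0$. Thus (\ref{fold}),
(\ref{mult}) and Lemma \ref{lS} give
\begin{equation}\label{s1}
\det M_n(a_\rho)\asymp e^{n\lambda_0}\,{\det}_+\Big(I+\sum_\tau Y_n^\tau\Big).
\end{equation}

We have $Y_n^\tau\equiv Y_n^\tau L(\psi_\tau)$, and $L(\psi_\sigma)Y_n^\tau\equiv0$ for $\sigma\ne\tau$.
Hence $Y_n^\sigma Y_n^\tau\equiv0$ for $\sigma\ne\tau$. Since the norms are small, the logarithmic series
yields
\[
\log\Big(I+\sum_\tau Y_n^\tau\Big)\equiv\sum_\tau W_n^\tau,\qquad W_n^\tau=\log(I+Y_n^\tau).
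\]
For nonreal $\tau$ the traces $\tr JW_n^\tau$ converge. Indeed, $W_n^\tau\equiv W_n^\tau L(\psi_\tau)$,
while
\[
\tr JW_n^\tau L(\psi_\tau)=\tr JL(\psi_\bt)W_n^\tau,\qquad L(\psi_\bt)W_n^\tau\equiv0 .
\]
Also $\tr W_n^\tau=\tr W_n^\bt$. So (\ref{dplus}) shows that
\begin{equation}\label{s2}
{\det}_+\Big(I+\sum_\tau Y_n^\tau\Big)\asymp
\prod_{\tau=\pm1}{\det}_+(I+Y_n^\tau)\prod_{\tau\in\Lambda_+}\det(I+Y_n^\tau).
\end{equation}

Finally, $(1-\eta)\vartheta_\rho$ converges in $C^\infty$ and has mean zero. By (\ref{mult}) and Lemma
\ref{lS}, we may replace each $I+Y_n^\tau$ in (\ref{s2}) by
$X_n(t_{\beta_\tau,\rho}(\cdot/\tau),t_{-\beta_\bt,\rho}(\cdot/\tau))$. For $\tau\in\Lambda_+$ the rotation
is removed by a diagonal similarity. Thus the right side of (\ref{s2}) is $\asymp D_n(\rho)$. Together
with (\ref{s1}), this proves the claim.

{\em Step 3: evaluation.} Interlacing two sequences $\rho_n\to1$ shows that $\lim Q_n(\rho_n)$ does not
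depend on the sequence. For fixed $\rho<1$, Lemma \ref{lS} gives the limit $Q(\rho)$ of $Q_n(\rho)$. For
$k\ge1$ the Fourier coefficients of $\log a_\rho$ with indices $\pm k$ are
\[
\lambda_{\pm k}\mp\frac{\rho^k}k\sum_\tau\beta_\tau\tau^{\mp k}.
\]
Hence the limit of $\det M_n(a_\rho)/\det T_n(a_\rho)$ is
\begin{multline*}
\exp\Big(\sum_{k\ge0}\lambda_{2k+1}-\frac12\sum_{k\ge1}k\lambda_k^2
+\sum_\tau\beta_\tau\lambda_+(\rho\bt)\Big)\\
\times\prod_\tau\frac{(1-\rho\bt)^{\beta_\tau/2}}{(1+\rho\bt)^{\beta_\tau/2}}
\prod_{\tau,\sigma}(1-\rho^2\bt\bar\sigma)^{\beta_\tau\beta_\sigma/2}.
\end{multline*}
The limit of $D_n(\rho)/\prod_\tau\det T_n(t_{\beta_\tau,\rho})$ consists of exactly the factors with
$\tau=\pm1$ in the first product and the factors with $\tau\sigma=1$ in the second. The remaining
factors tend to $F_1$ as $\rho\to1$.

Likewise, the limit of $e^{-n\lambda_0}\det T_n(a_\rho)/\prod_\tau\det T_n(t_{\beta_\tau,\rho})$ tends to
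$E_T/E_0$ as $\rho\to1$, where $E_0=\prod_\tau G(1+\beta_\tau)G(1-\beta_\tau)$. So $Q(\rho)\to E_TF_1/E_0$.
Comparing a sequence $\rho_n$ that tends to $1$ sufficiently slowly with the constant sequence
$\rho_n=1$, we conclude that
\[
Q_n(1)\to E_TF_1/E_0 .
\]
By Lemma \ref{lP} and Theorem \ref{tT}, $D_n(1)\sim n^\Omega E_0F_2$. Therefore $F=F_1F_2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ba1} E. L. Basor, Asymptotic formulas for Toeplitz determinants,
{\em Trans. Amer. Math. Soc.} 239 (1978).
\bibitem{Ba2} E. L. Basor, A localization theorem for Toeplitz determinants,
{\em Indiana Univ. Math. J.} 28 (1979).
\bibitem{BE1} E. L. Basor and T. Ehrhardt, Asymptotic formulas for determinants of a sum of
finite Toeplitz and Hankel matrices, {\em Math. Nachr.} 228 (2001).
\bibitem{BE2} E. L. Basor and T. Ehrhardt, Asymptotic formulas for the determinants of symmetric
Toeplitz plus Hankel matrices, {\em Oper. Theory Adv. Appl.} 135 (2002).
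\bibitem{BE3} E. L. Basor and T. Ehrhardt, Factorization of a class of Toeplitz + Hankel operators
and the $A_p$-condition, arXiv preprint, 2004.
\bibitem{BE4} E. L. Basor and T. Ehrhardt, Asymptotic formulas for determinants of a special class
of Toeplitz + Hankel matrices, {\em Oper. Theory Adv. Appl.} 259 (2017).
\bibitem{BEV} E. L. Basor, T. Ehrhardt and J. A. Virtanen, Asymptotics of block Toeplitz
determinants with piecewise continuous symbols, {\em Comm. Pure Appl. Math.} 78 (2025).
\bibitem{Bo} A. B\"ottcher, Toeplitz determinants with piecewise continuous generating function,
{\em Z. Anal. Anwendungen} 1 (1982).
\bibitem{BS} A. B\"ottcher and B. Silbermann, {\em Analysis of Toeplitz Operators}, 2nd ed.,
Springer, 2006.
\bibitem{DIK} P. Deift, A. Its and I. Krasovsky, Asymptotics of Toeplitz, Hankel, and
Toeplitz+Hankel determinants with Fisher--Hartwig singularities, {\em Ann. of Math.} 174 (2011).
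\bibitem{Eh} T. Ehrhardt, A generalization of Pincus' formula and Toeplitz operator determinants,
{\em Arch. Math.} 80 (2003).
\bibitem{FG} E. Fedele and M. Gebert, On determinants identity minus Hankel matrix,
{\em Bull. Lond. Math. Soc.} 51 (2019).
\bibitem{GI} R. Gharakhloo and A. Its, A Riemann--Hilbert approach to asymptotic analysis of
Toeplitz+Hankel determinants, {\em SIGMA} 16 (2020), 100.
\bibitem{Wi} H. Widom, Hankel matrices, {\em Trans. Amer. Math. Soc.} 121 (1966).
\end{thebibliography}

\end{document}
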